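\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
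\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Symplectic Resolutions with Connected Fixed Locus]{Conical Symplectic Resolutions with Connected Fixed Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conical symplectic resolutions whose $\Gm$-fixed locus is connected. Each is a product of the cotangent bundle of a flag variety, a symplectic vector space, and members of one further family, attached to isotropic flag varieties of symplectic groups. For cotangent bundles this is the Demailly--Campana--Peternell conjecture, which follows from a recent theorem of Jiang and Li. We use their theorem to identify the fixed locus. We then determine the resolution from its jumping lines, by means of the Brylinski--Kostant classification of shared nilpotent orbits.
\end{abstract}

\maketitle

\section{Introduction}

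The Springer resolution is the model for a large class of spaces in geometric representation theory, the conical symplectic resolutions; see Kaledin \cite{K2} and Braden, Proudfoot and Webster \cite{BPW}. No classification of these spaces is known. The best-known partial prediction, attributed in \cite{K2} to Demailly, Campana and Peternell, is that the cotangent bundle of a projective manifold is a conical symplectic resolution only if the manifold is a flag variety.

Every conical symplectic resolution is a union of Bia\l ynicki-Birula cells, one for each component of the fixed locus. A cotangent bundle consists of a single cell. This paper classifies \emph{all} the resolutions that consist of a single cell, in every dimension and for every weight of the symplectic form.

Section \ref{i:ex} fixes the setting and gives the examples, and Section \ref{i:main} states the classification. Section \ref{i:lines} describes the main step of the proof. Earlier work is discussed in Section \ref{i:other}.

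\subsection{Resolutions with Connected Fixed Locus}\label{i:ex}
All varieties are complex.

\begin{defn}
A \emph{conical symplectic resolution of weight $l>0$} is a smooth connected symplectic variety $(X,\omega)$ with a $\Gm$-action such that:
\begin{enumerate}
\item $\omega$ has weight $l$;
\item $\cO(X)$ is non-negatively graded and $\cO(X)_0=\C$;
\item the map $\pi:X\to Y:=\Spec\cO(X)$ is projective and birational.
\end{enumerate}
\end{defn}

We write $F=X^{\Gm}$. It is connected when $X$ is the cotangent bundle of a flag variety, or a symplectic vector space with a linear action of positive weights.

To obtain more examples, let $N$ be a vector bundle with a symplectic form on a smooth variety $F$. There is a symplectic variety $X(F,N)$ which is locally on $F$ the product of $T^*F$ and a fibre of $N$; see Section \ref{s:coupling}. For even $l$ it has a $\Gm$-action with weight $l$ on the cotangent fibres and weight $l/2$ on $N$. Usually it is not proper over any affine variety.

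\begin{example}\label{ex:null}
Let $V$ be a symplectic vector space. Let $F$ be a variety of isotropic flags in $V$ whose largest member $U$ satisfies $0<\dim U<\frac12\dim V$. We call $N_F=U^\perp/U$ the \emph{null-correlation bundle} of $F$. For $F=\PP(V)$ it is the classical bundle of that name. The variety $X(F,N_F)$ is a conical symplectic resolution (Proposition \ref{p:exist}).
\end{example}

\subsection{The Classification}\label{i:main}

\begin{thm}[Section \ref{s:final}]\label{t:main}
A conical symplectic resolution $X$ has connected fixed locus if and only if it is isomorphic, as a symplectic variety with $\Gm$-action, to
\[
T^*F_0\times X(F_1,N_{F_1})\times\dots\times X(F_r,N_{F_r})\times E .
\]
Here $F_0$ is a flag variety, $F_1,\dots,F_r$ are as in Example \ref{ex:null}, and $E$ is a symplectic vector space with a linear action. Any of these factors may be absent.
\end{thm}

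The proof uses one result that is so far available only as a preprint. This is the Campana--Peternell conjecture \cite{CP}, proved by Jiang and Li \cite[Corollary 37.2]{JL}: \emph{a Fano manifold with nef tangent bundle is a flag variety.} We use it once, in Corollary \ref{c:flag}, to see that $F$ is a flag variety. Theorem \ref{t:main} is therefore independent of \cite{JL} for those $X$ whose fixed locus is a flag variety.

\begin{corollary}[Section \ref{s:cons}]\label{c:main}
Let $X$ be a conical symplectic resolution with connected fixed locus $F$.
\begin{enumerate}
\item $Y$ is the product of a vector space and the affinization of a finite cover of a nilpotent orbit in a semisimple Lie algebra.
\item If $l$ is odd, or if $X$ is the total space of a vector bundle on $F$ with a fibrewise linear action, then $X\simeq T^*F\times E$.
\end{enumerate}
\end{corollary}

\subsection{Jumping Lines}\label{i:lines}
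We first show that, up to a vector space factor, $X=X(F,N)$ for some $N$ (Theorem \ref{t:weight}). The difficulty is then that automorphisms of $F$ need not lift to $X$, so $N$ is not known to be homogeneous. Indeed, the null-correlation bundle on $\PP(V)$ is not homogeneous for $\SL(V)$. We recover the symmetry from the \emph{jumping lines} of $N$, the lines in $F$ on which it is non-trivial.

\begin{thm}[Theorem \ref{t:inv}]\label{t:intro}
Let $F=G/P$ with $G$ simple, and suppose that $X(F,N)$ is a conical symplectic resolution. If $F$ is not a projective space, the set of jumping lines is $G$-stable. If $F=\PP(V)$, this set is empty or consists of the isotropic lines of a symplectic form on $V$.
\end{thm}

The reason is as follows. A double cover of a jumping line lifts to a complete curve in $X$ joining two points of $T^*F\subset X$. These curves define a finite correspondence between two nilpotent orbits. It is unramified because $Y$ has finitely many symplectic leaves. A theorem of Brylinski and Kostant then forces it to be the identity, unless $F$ is a projective space.

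\subsection{Relation to Other Work}\label{i:other}
Bellamy, Dodd, McGerty and Nevins \cite[Section 2]{BDMN} describe symplectic varieties that are contracted by $\Gm$ onto a connected fixed locus $F$, with no properness assumption. They show that such a variety contains $T^*F$ and is a $T^*F$-torsor over a symplectic fibration. Sections \ref{s:weights} and \ref{s:coupling} use their weight analysis. The space $X(F,N)$ is the algebraic form of Sternberg's minimal coupling \cite{St}. The study of a bundle through its divisor of jumping lines is classical; see Barth \cite{Ba}.

The varieties of Example \ref{ex:null} are not new. They are generalized Springer resolutions of covers of nilpotent orbits, of the kind studied by Namikawa \cite{N4}. What we prove is that there are no other examples.

Earlier classification results make different hypotheses. Fu \cite{Fu} treats resolutions of nilpotent orbit closures. Namikawa \cite{N3} characterizes normal nilpotent orbit closures by the degrees of the generators of $\cO(Y)$. Isolated singularities with a symplectic resolution were classified by Brion and Fu \cite{BF} in weight one, and by Li and Li \cite{LL} in general. In weight one, a resolution with connected fixed locus is a cotangent bundle, and Theorem \ref{t:main} is a direct consequence of \cite{JL}. To our knowledge it is new for every $l\ge2$.

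\subsection{Outline of the Paper}
Section \ref{s:cell} reduces the problem to the varieties $X(F,N)$. Section \ref{s:jump} relates jumping lines to complete curves in $X$. Theorem \ref{t:intro} is proved in Section \ref{s:inv}. In Section \ref{s:class} we reconstruct $N$ from its jumping lines.

\subsection{Conventions}
A flag variety is a quotient $G/P$, with $G$ semisimple and simply connected and $P$ parabolic. The simple roots outside the Levi subgroup of $P$ are called \emph{marked}, and simple roots are numbered as in Bourbaki. Lines in $G/P$ are lines for the minimal homogeneous embedding. Their homology classes correspond to the marked roots. We identify $\g$ with $\g^*$ by the Killing form, and we put $n=\dim F$.

\section{The Geometry of a Single Attracting Cell}\label{s:cell}

In this section $X$ is a conical symplectic resolution of weight $l$ with connected fixed locus $F$.

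\subsection{Weights and Positivity}\label{s:weights}
Since $\pi$ is proper, $F$ is projective and every point of $X$ has a limit in $F$. By \cite{BB}, the limit map $\rho:X\to F$ is an equivariant, Zariski locally trivial bundle of affine spaces. The fibre $\pi^{-1}(0)$ over the vertex is complete and $\Gm$-stable. Hence it equals $F$ as a set. In particular:
\begin{equation}\label{e:core}
\text{a complete connected curve in $X$ that meets $F$ lies in $F$.}
\end{equation}

Put $\cA=\rho_*\cO_X=\bigoplus_{j\ge0}\cA_j$. This is locally a graded polynomial algebra over $\cO_F$, with a Poisson bracket of degree $-l$. Decompose the conormal bundle of $F$ by weights as $\cA_{>0}/\cA_{>0}^2=\bigoplus_w\cN_w$. Non-degeneracy of the bracket along $F$ shows that $\cN_w=0$ for $w>l$, that $\cN_l\simeq T_F$, and that $\cN_w$ is dual to $\cN_{l-w}$ for $0<w<l$.

\begin{lemma}\label{l:nef}
The bundle $\cN_w$ is nef for $w>l/2$.
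\end{lemma}

\begin{proof}
The quotient of $\cA$ by the ideal generated by the $\cA_j$ with $0<j\le l/2$ is $\Sym(\bigoplus_{w>l/2}\cN_w)$. This is because a product of two of the remaining generators has degree greater than $l$. So the total space of $\cN_w^*$ is a closed $\Gm$-stable subvariety of $X$. The homogeneous functions of positive degree on $X$ have no common zero outside $F$. Their restrictions show that the tautological line bundle of $\cN_w$ is semiample.
\end{proof}

\begin{corollary}\label{c:flag}
$F$ is a flag variety.
\end{corollary}

\begin{proof}
The variety $Y$ has canonical singularities, so the fibre $F$ of $\pi$ is rationally chain connected \cite{HM}. Being smooth, it is rationally connected. Its tangent bundle is nef by Lemma \ref{l:nef}, so it is Fano by the main theorem of \cite{DPS}. Now apply \cite[Corollary 37.2]{JL}.
\end{proof}

We also need a well-known fact.

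\begin{lemma}\label{l:triv}
A vector bundle on $G/P$ that is trivial on every line is trivial.
\end{lemma}

\begin{proof}
Pull the bundle back to a Bott--Samelson variety mapping birationally onto $G/B$. This variety is a tower of $\PP^1$-bundles with sections. Every fibre in the tower maps to a line or a point of $G/P$. At each stage the bundle is therefore pulled back from the section, so it is trivial by induction. Now push forward to $G/P$.
\end{proof}

\subsection{Minimal Coupling}\label{s:coupling}
Let $N$ be a vector bundle with a symplectic form on a smooth variety $F$. Let $\At(N)$ be the sheaf of first-order operators on $N$ with scalar symbol that preserve the form. Identifying $\mf{sp}(N)$ with $\Sym^2N$, we have the Atiyah sequence
\begin{equation}\label{e:at}
0\to\Sym^2N\to\At(N)\to T_F\to0 .
\end{equation}
Define
\[
X(F,N)=\{(x,s,\xi)\ :\ x\in F,\ s\in N_x^*,\ \xi\in\At(N)_x^*,\ \xi|_{\Sym^2N_x}=s^2\}.
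\]
Sections of $N$ and $\At(N)$ are functions on this variety, to which we give degrees $1$ and $2$. The form on $N$, the commutator, and the action of $\At(N)$ on $\cO_F$ and $N$ define a Poisson bracket of degree $-2$. Where $N$ is trivial of rank $2k$, the result is $T^*F\times\C^{2k}$. So $X(F,N)$ is symplectic. The fixed locus of $-1\in\Gm$ is $\{s=0\}=T^*F$. The construction takes external direct sums to products.

\begin{prop}\label{p:exist}
In Example \ref{ex:null}, $X(F,N_F)$ is a conical symplectic resolution. Its moment map for $\Sp(V)$ is proper and generically finite onto a nilpotent orbit closure.
\end{prop}

\begin{proof}
Write $F=\Sp(V)/P$, and let $\mf n$ be the nilradical of $\mf p$. The Lie algebra $\g=\mf{sp}(V)$ generates $\At(N_F)$, since $\mf p$ surjects onto $\mf{sp}(U^\perp/U)$. So $(x,s,\xi)\mapsto(x,\xi)$ defines a finite map $X(F,N_F)\to F\times\g^*$, and the moment map is projective.

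The fibre over the base point maps onto $\overline O+\mf n$, where $O$ is the minimal nilpotent orbit of $\mf{sp}(U^\perp/U)$. By \cite{LS}, the $\Sp(V)$-saturation of this set is a nilpotent orbit closure of dimension $2\dim\mf n+\dim O$. This equals $\dim X(F,N_F)$. Stein factorization completes the proof.
\end{proof}

\begin{thm}\label{t:weight}
We have $X\simeq X(F,N)\times E$, where $E$ is a symplectic vector space and $N=\cN_{l/2}$, with $N=0$ for odd $l$. The degrees on the first factor are multiplied by $l/2$.
\end{thm}

The proof occupies the next two subsections.

\subsection{Proof of Theorem \ref{t:weight}: The Opposite Resolution}

\begin{lemma}\label{l:flop}
The bundle $\cN_w$ is trivial for $0<w<l$ with $w\ne l/2$.
\end{lemma}

We use the following results of Namikawa \cite{N1,N2}; see also \cite[Section 2]{BPW}.
\begin{itemize}
\item Every projective symplectic resolution $X'$ of $Y$ is conical. It is the central fibre of a smooth $\Gm$-equivariant family of symplectic varieties $\cX'\to H^2(X',\C)$, with $\cX'$ projective over an affine cone. The weight on the base is $l$. The symplectic form of $\cX'_\lambda$ has the class obtained by restricting $\lambda\in H^2(X',\C)=H^2(\cX',\C)$.
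\item The spaces $H^2(X',\C)$ are identified by strict transform, and carry an action of a finite group $W$. The $W$-translates of the ample cones of the various $X'$ are the chambers of a finite real arrangement of linear hyperplanes.
\item The families $\cX'$ map equivariantly to the universal Poisson deformation of $Y$, whose base is $H^2(X,\C)/W$. These maps are isomorphisms on the fibres over points off the hyperplanes.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{l:flop}]
We may assume that $n>0$. Let $\lambda$ be an ample class on $X$. Some $W$-translate $\lambda'$ of $-\lambda$ is ample on some $X'$. The group $\mu_l\subset\Gm$ acts trivially on the bases of the families. We therefore get a $\mu_l$-equivariant symplectic isomorphism $\cX_\lambda\simeq\cX'_{-\lambda'}$. Put $D=\cX^{\mu_l}$ and $D'=(\cX')^{\mu_l}$. These are smooth over the bases, and $D_\lambda\simeq D'_{-\lambda'}$.

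The variety $D$ is contracted onto $F$ with the single normal weight $l$. So it is a vector bundle on $F$, and its map to $H^2(X,\C)$ is linear and surjective on each fibre. Thus $D_\lambda$ is a bundle of affine spaces over $F$, of total dimension $2n$.

We claim that $F'=(X')^{\Gm}$ is connected. Apply \cite[Section 1.3]{HRV} to the restriction of $D'$ to the line $\C\lambda'$: the fibres of a smooth equivariant function of positive weight on a smooth semiprojective variety have isomorphic cohomology. Thus $D'_0$ has the Betti numbers of $F$. It is therefore connected of dimension $2n$, and $b_{2n}(D'_0)=1$.

The symplectic form on $D'_0$ has weight one for $\Gm/\mu_l$. So at each fixed point exactly $n$ tangent weights are non-positive. By the Bia\l ynicki-Birula formula for Betti numbers, each fixed component contributes $1$ to $b_{2n}(D'_0)$. This proves the claim.

It follows that $D'_{-\lambda'}$ is a bundle of affine spaces over $F'$. We obtain a ring isomorphism $\phi:H^*(F,\mathbb R)\to H^*(F',\mathbb R)$. Comparing symplectic forms gives $\phi(\lambda)=-\lambda'$. The $\mu_l$-eigenbundles of the conormal bundle of $D$ in $\cX$ restrict on $F$ to the $\cN_w$ with $0<w<l$, and likewise for $D'$. Hence $\phi(c_1(\cN_w))=c_1(\cN'_w)$.

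Let $l/2<w<l$, and write $c_1(\cN_w)\lambda^{n-1}=t\lambda^n$ on $F$. Applying $\phi$ gives $c_1(\cN'_w)\lambda'^{\,n-1}=-t\lambda'^{\,n}$. Both bundles are nef by Lemma \ref{l:nef}, so $t=0$. A nef class of degree zero on a flag variety vanishes. So $\cN_w$ is trivial on all lines, and Lemma \ref{l:triv} applies. The case $w<l/2$ follows by duality.
\end{proof}

\subsection{Proof of Theorem \ref{t:weight}: Splitting Off a Vector Space}
Suppose that the least $w$ with $\cN_w\neq0$ is smaller than $l/2$. Then $\cA_w=\cN_w$ is trivial, and we choose a non-zero section $f$ of it. The derivation $\{f,-\}$ has negative degree, so it integrates to an action of the additive group on $X$.

This derivation is not tangent to $F$, because $\cN_w$ is dual to $\cN_{l-w}$. Since $F=\pi^{-1}(0)$, the induced action on $Y$ moves the vertex. Hence there is $g\in\cO(X)_{l-w}$ with $\{f,g\}=1$.

The derivation $\{g,-\}$ also has negative degree, and it commutes with $\{f,-\}$. The two flows give an equivariant symplectic isomorphism $X\simeq\{f=g=0\}\times\C^2$. The first factor is again a conical symplectic resolution with fixed locus $F$.

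By induction we may assume that only the weights $l/2$ and $l$ occur. The bracket makes $N=\cA_{l/2}$ a symplectic bundle. It also gives an $\cO_F$-linear map $\cA_l\to\At(N)$. This map is an isomorphism on $\Sym^2N$ and on the quotient $T_F$, so it is an isomorphism. It identifies $X$ with $X(F,N)$. \qed

\subsection{Restriction to a Factor}
From now on we take $l=2$.

\begin{lemma}\label{l:factor}
Suppose that $X=X(F_1\times F_2,N)$ is a conical symplectic resolution. Then so is $X_1=X(F_1,N|_{F_1\times\{y\}})$, for every $y\in F_2$.
\end{lemma}

\begin{proof}
Let $Z=\rho^{-1}(F_1\times\{y\})$. The vector group $A=T_y^*F_2$ acts on $Z$ by translating $\xi$, and $Z\to X_1$ is an $A$-torsor. As $Z$ is closed in $X$, it is projective over $\Spec\cO(Z)$, and the fibre over the vertex is $F_1$.

No non-zero element of $A$ preserves $F_1$, so the vertex has trivial stabilizer. The derivations coming from $A$ have degree $-2$. It follows that there are functions of degree $2$ defining an $A$-equivariant map $Z\to A$. Thus $Z\simeq X_1\times A$, and $X_1$ is projective over its affinization.

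Choose an affine neighbourhood $S$ of $y$ on which $y$ is cut out by a regular sequence. The variety $\rho^{-1}(F_1\times S)$ has trivial canonical bundle, and it is projective and birational over its image in $Y\times S$. By Grauert--Riemenschneider vanishing, its structure sheaf has no higher cohomology. The Koszul complex gives the same for $Z$, and hence for $X_1$.

A general fibre of the affinization of $X_1$ has trivial canonical bundle. If it had dimension $e>0$, then $H^e(X_1,\cO)$ would be non-zero. So the affinization is birational.
\end{proof}

\section{Jumping Lines}\label{s:jump}

Throughout this section and the next, $F=G/P$ and $X=X(F,N)$ is a conical symplectic resolution.

\subsection{The Varieties of Lines}\label{s:lines}
Fix a marked root $\alpha$, and let $\cL=\cL_\alpha$ be the variety of lines of class $\alpha$. The normal bundle of a line $\ell$ is globally generated and embeds in a sum of copies of $\cO(1)$. Therefore
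\begin{equation}\label{e:split}
T_F|_\ell\simeq\cO(2)\oplus\cO(1)^{d}\oplus\cO^{\,n-1-d},
\end{equation}
with $d$ independent of $\ell\in\cL$. So $\cL$ is smooth and projective, and $T_\ell\cL=H^0(T_F|_\ell)/H^0(T_\ell)$.

Delete the other marked nodes from the Dynkin diagram, and let $\Delta$ be the component containing $\alpha$. The lines of class $\alpha$ lie in the fibres of the contraction of $F$ that unmarks $\alpha$. These fibres are the flag varieties of type $(\Delta,\alpha)$.

By \cite[Theorem 4.3]{LM}, $\cL$ is irreducible and has a unique closed $G$-orbit $\cL^0$. This orbit is the flag variety obtained by unmarking $\alpha$ and marking its neighbours. It is all of $\cL$ unless $\Delta$ contains a root longer than $\alpha$, in which case its complement is a single orbit. A dimension count gives the codimension of $\cL^0$ in the latter cases:
\[
\begin{array}{c|ccccc}
(\Delta,\alpha)&(C_m,\alpha_k),\ k<m&(B_m,\alpha_m),\ m\ge3&(F_4,\alpha_3)&(F_4,\alpha_4)&(G_2,\alpha_1)\\ \hline
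\text{codim}&1&m-1&2&3&2
\end{array}
\]
Thus $\cL$ contains a $G$-stable prime divisor only in the first case, and that divisor is $\cL^0$.

\subsection{Lifting Lines to Complete Curves}
Let $\ell\in\cL$. Let $K$ be its canonical bundle, and fix an isomorphism $\cO(-1)^{\otimes2}\simeq K$. Put
\[
H_\ell=H^0(\ell,N^*(-1))\simeq H^0(\ell,N(-1)).
\]
Since $N$ has degree zero, $\ell$ is a jumping line exactly when $H_\ell\ne0$.

An element $\sigma\in H_\ell$ gives a map $\sigma^2:\Sym^2N|_\ell\to K$. Pushing \eqref{e:at} forward along this map, we get a class
\[
q_\sigma\in\Ext^1(T_F|_\ell,K)=H^0(T_F|_\ell)^* .
\]

\begin{lemma}\label{l:curve}
Let $x\neq y$ be points of $\ell$, and let $a\in T_x^*F$ and $b\in T_y^*F$. Suppose that
\[
q_\sigma(v)=a(v(x))-b(v(y))\qquad\text{for all }v\in H^0(T_F|_\ell).
\]
Then $\pi(a)=\pi(b)$. If moreover $b=0$, then $\sigma=0$.
\end{lemma}

\begin{proof}
Consider the residue sequence
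\[
0\to\Omega_F|_\ell\otimes K\to\Omega_F|_\ell\otimes K(x+y)\to T_x^*F\oplus T_y^*F\to0 .
\]
By Serre duality, the hypothesis says that $q_\sigma$ is the coboundary of $(a,-b)$. Hence $\sigma^2$ extends to a map $\Phi:\At(N)|_\ell\to K(x+y)$ with residues $a$ and $-b$. Any sign arising from conventions is absorbed by replacing $\sigma$ with $\sqrt{-1}\,\sigma$.

Let $\eta$ be the section of $K(x+y)$ with residues $1$ and $-1$. Then $\xi=\Phi/\eta$ is a regular section of $\At(N)^*|_\ell$, with $\xi(x)=a$ and $\xi(y)=b$. Pass to the double cover of $\ell$ branched at $x$ and $y$. There $s=\sigma/\sqrt\eta$ is a regular section of $N^*$ that vanishes over $x$ and $y$, and $\xi|_{\Sym^2N}=s^2$.

So $(s,\xi)$ is a complete curve in $X$ through the points $a,b\in T^*F$. It is contracted by $\pi$. If $b=0$, it lies in $F$ by \eqref{e:core}, and then $s=0$.
\end{proof}

\begin{corollary}\label{c:aniso}
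If $\sigma\ne0$ and $x\in\ell$, then $q_\sigma$ is non-zero on $H^0(T_F|_\ell(-x))$.
\end{corollary}

\begin{proof}
Otherwise $q_\sigma(v)=a(v(x))$ for some $a$, and Lemma \ref{l:curve} applies with $b=0$.
\end{proof}

\subsection{The Jumping Divisor}
As $\ell$ varies, the cohomology of $N|_\ell(-1)$ is computed locally on $\cL$ by a square matrix $Q$. The functions $\det Q$ define a section $\vartheta_N$ of a line bundle on $\cL$. Such a section is defined for every bundle of degree zero on the lines, and it is multiplicative in short exact sequences.

The derivative of $Q$, as a map from its kernel to its cokernel, is cup product with the Kodaira--Spencer class. That class is given by the connecting map of \eqref{e:at}. Serre duality identifies the dual of the cokernel with $H_\ell$. So $q_\sigma$ is a covector on $\cL$, and up to a non-zero constant
\begin{equation}\label{e:dQ}
q_\sigma(v)=\langle dQ(v)\sigma,\sigma\rangle .
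\end{equation}

\begin{lemma}\label{l:J}
\mbox{}
\begin{enumerate}
\item If $\dim H_\ell$ is constant on a smooth locally closed subvariety $S\subset\cL$, then $q_\sigma$ is conormal to $S$ for all $\ell\in S$ and $\sigma\in H_\ell$.
\item The section $\vartheta_N$ is non-zero, and its divisor $J=J_\alpha$ is reduced. The smooth points of $J$ are the lines with $\dim H_\ell=1$. At such a point the $q_\sigma$ fill the conormal line of $J$.
\item The set of all $q_\sigma$ is closed in $T^*\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\sigma$ extends to a local section of $\ker Q$ along $S$, so the claim follows from \eqref{e:dQ}.

By Corollary \ref{c:aniso}, $q_\sigma\ne0$ for $\sigma\neq0$. Taking $S$ open in $\cL$ shows that $\vartheta_N\ne0$. Now take $S$ open in a component of $J$. Then $\sigma\mapsto q_\sigma$ is a quadratic form on $H_\ell$, with values in a line, that has no non-trivial zero. So $\dim H_\ell=1$ on $S$.

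Whenever $\dim H_\ell=1$, formula \eqref{e:dQ} shows that $d\vartheta_N$ is a non-zero multiple of $q_\sigma$. Whenever $\dim H_\ell\ge2$, we have $d\vartheta_N=0$. This proves (2).

Finally, $(\ell,[\sigma])\mapsto[q_\sigma]$ is a morphism from a projective scheme to the projectivized cotangent bundle of $\cL$. This gives (3).
\end{proof}

\section{Homogeneity of the Jumping Divisor}\label{s:inv}

In this section we assume that $G$ is simple.

\begin{thm}\label{t:inv}
\mbox{}
\begin{enumerate}
\item If $F$ is not a projective space, then $J_\alpha$ is $G$-stable for every marked root $\alpha$.
\item If $F=\PP(V)$, then $J$ is empty or is the set of isotropic lines of a symplectic form on $V$.
\end{enumerate}
\end{thm}

The two parts are proved in Sections \ref{s:one} and \ref{s:two}. Both use a correspondence that we construct first.

\subsection{A Stratification}
Let $\Theta=\Spec\cO(T^*F)$. The map $T^*F\to\Theta$ is a symplectic resolution, so it is semismall \cite{K1}. The moment map $\mu:\Theta\to\g^*$ is finite. The symplectic leaves of $\Theta$ are its $G$-orbits, and they are covers of nilpotent orbits. The closed embedding $T^*F\subset X$ induces a finite map $\nu:\Theta\to Y$.

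By \cite{K1}, $Y$ is a finite union of smooth, locally closed symplectic leaves. The element $-1\in\Gm$ is a Poisson involution of $Y$. By a \emph{stratum} we mean a connected component of its fixed locus in a leaf. Strata are symplectic, hence even-dimensional, and they cover $\nu(\Theta)$.

\begin{lemma}\label{l:strata}
\mbox{}
\begin{enumerate}
\item For each stratum $\Sigma$, the reduced preimage $\widetilde\Sigma=\nu^{-1}(\Sigma)$ is \'etale over $\Sigma$.
\item For each $G$-orbit $O\subset\Theta$, there is a stratum $\Sigma$ that is dense in $\nu(\overline O)$. The set $\overline O\smallsetminus\widetilde\Sigma$ has codimension at least two in $\overline O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\cO(Y)$ be even. Its Hamiltonian vector field on $X$ is tangent to $T^*F$, where it is the Hamiltonian field of $f|_{T^*F}$. So the Hamiltonian field of $f$ on $Y$ lifts along $\nu$ to a Hamiltonian field on $\Theta$.

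The fields of even functions are tangent to each stratum and span its tangent spaces. Their local flows trivialize the finite map $\widetilde\Sigma\to\Sigma$ in the analytic topology, which gives (1). The flows also preserve $\overline O$, so $\nu(\overline O)$ is a union of strata. All strata have even dimension, and (2) follows.
\end{proof}

\subsection{A Correspondence Between Nilpotent Orbits}
Fix an irreducible component $J'$ of $J$. Let $R\subset F\times F$ be the union of the sets $\ell\times\ell$ for $\ell\in J'$. It is irreducible of dimension $\dim J'+2$. Let $\Lambda\subset T^*F\times T^*F$ be its conormal variety, with the sign of the second covector reversed. This is an irreducible conic variety of dimension $2n$.

Take a general $\ell\in J'$, general points $x,y\in\ell$, and $0\ne\sigma\in H_\ell$. By Lemma \ref{l:J}(2),
\[
T_{(x,y)}R=\{(v(x),v(y))\ :\ v\in H^0(T_F|_\ell),\ q_\sigma(v)=0\}.
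\]
So the fibre of $\Lambda$ over $(x,y)$ is
\begin{equation}\label{e:fibre}
\{(a,b)\ :\ \text{the functional }v\mapsto a(v(x))-b(v(y))\text{ lies in }\C q_\sigma\}.
\end{equation}
By Lemma \ref{l:curve}, $\Lambda\subset T^*F\times_YT^*F$. Let $\Gamma$ be the normalization of the image of $\Lambda$ in $\Theta\times_Y\Theta$. The two projections $\pr_i:\Gamma\to\Theta$ are finite. Dilation of the cotangent fibres defines a grading on $\cO(\Gamma)$.

\begin{prop}\label{p:corr}
There are $G$-orbits $O_1,O_2\subset\Theta$ with $\pr_i(\Gamma)=\overline O_i$. The map $M_i:=\pr_i^{-1}(O_i)\to O_i$ is \'etale, and $\cO(\Gamma)=\cO(M_i)$. The two resulting Poisson brackets on $\cO(\Gamma)$ coincide.
\end{prop}

\begin{proof}
Let $O_i$ be the orbit containing the image under $\pr_i$ of a general point of $\Gamma$. Then $\dim\Gamma\le\dim O_i$. On the other hand, semismallness gives
\[
2n=\dim\Lambda\le\dim\Gamma+\big(n-\tfrac12\dim O_1\big)+\big(n-\tfrac12\dim O_2\big).
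\]
Hence $\dim\Gamma=\dim O_1=\dim O_2$, and $\pr_i(\Gamma)=\overline O_i$.

Let $\Sigma$ be the dense stratum of $\nu(\overline O_1)=\nu(\overline O_2)$. By Lemma \ref{l:strata}(1), the part of $\Gamma$ over $\Sigma$ is a connected component of $\widetilde\Sigma\times_\Sigma\widetilde\Sigma$. It is \'etale over both factors. By Lemma \ref{l:strata}(2) and purity of the branch locus, $M_i\to O_i$ is \'etale. The complement of $M_i$ has codimension at least two, so $\cO(\Gamma)=\cO(M_i)$. On a dense open set, both symplectic forms are pulled back from $\Sigma$.
\end{proof}

Since $G$ is simply connected, it acts on $M_1$ and on $M_2$. We obtain two actions on $\Gamma$, each commuting with dilations. Their moment maps $\mu\circ\pr_i$ give Lie algebra homomorphisms
\[
\iota_1,\iota_2:\g\longrightarrow\g':=\cO(\Gamma)_1 .
\]
The orbits $O_i$ are non-zero, since $R\ne F\times F$. So the following theorem applies to each $\iota_i$.

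\begin{thm}[Brylinski--Kostant \cite{BK}]\label{t:BK}
Let $M$ be a finite connected cover of a non-zero nilpotent orbit in a simple Lie algebra $\g$. Let $\g'\supset\g$ be the Lie algebra of regular functions on $M$ of degree one for the Euler vector field. Then $\g'$ is simple. Either $\g'=\g$, or $(\g,\g')$ is one of the pairs
\begin{gather*}
(B_m,D_{m+1}),\quad(D_m,B_m),\quad(C_m,A_{2m-1}),\quad(F_4,E_6),\quad(B_4,F_4),\\
(D_4,F_4),\quad(A_2,G_2),\quad(G_2,B_3),\quad(G_2,D_4).
\end{gather*}
\end{thm}

We need the consequence that \emph{the adjoint representation of $\g$ occurs only once in $\g'$.} For the last pair, $\g'/\g$ is the sum of two $7$-dimensional modules. In all other cases $\dim\g'/\g<\dim\g$.

\subsection{Proof of Theorem \ref{t:inv}(1)}\label{s:one}
Assume that $F$ is not a projective space.

\begin{lemma}\label{l:diag}
For every $e$ in the minimal nilpotent orbit of $\g$, there is $\gamma\in\Gamma$ with $\mu(\pr_1\gamma)=\mu(\pr_2\gamma)=e$.
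\end{lemma}

\begin{proof}
We first check that $J'$ meets $\cL^0$. If not, a section of $\cO(J')$ defining $J'$ restricts to a nowhere vanishing, hence $G$-invariant, section on $\cL^0$. The $G$-invariant component of the defining section has the same restriction. Its zero set is closed, $G$-stable and disjoint from the only closed orbit, so it is empty. Then $\cO(J')$ is trivial, which is absurd. Thus $J'\cap\cL^0$ is non-empty, of codimension at most one in $\cL^0$.

Let $\ell_0\in\cL^0$ be the orbit of the base point under the root subgroup $\SL_2$ of $\alpha$. Let $\theta$ be the highest root. Then $s_\alpha\theta$ is a root of the nilradical of $\mf p$. Indeed, this can fail only if $\alpha$ is the only marked root and its coefficient in $\theta$ is at most $\langle\theta,\alpha^\vee\rangle$. That happens only for an end node in type $A$ and for $\alpha_1$ in type $C$, and these give projective spaces.

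So the root vector $e_\theta$ lies in $T_x^*F\subset\g$ for all $x\in\ell_0$. It defines a section of $T^*F$ over $\ell_0$, which maps to a single point $c_0\in\Theta$. Let $O_0=Gc_0$. This orbit covers the minimal nilpotent orbit. Put
\[
C=\{gc_0\ :\ g\in G,\ g\ell_0\in J'\}.
\]
The elements $g$ that occur form a subset of codimension at most one in $G$. So $C$ is constructible of codimension at most one in $O_0$.

We claim that $(c,c)$ lies in the image of $\Gamma$ for every $c\in C$. If $\ell\in J'$ is general and $\psi\in H^0(\Omega_F|_\ell)$, then $\psi(v)$ is constant for each $v\in H^0(T_F|_\ell)$. So $(\psi(x),\psi(y))\in\Lambda$ by \eqref{e:fibre}. By \eqref{e:split}, the spaces $H^0(\Omega_F|_\ell)$ form a vector bundle on $\cL$. The same conclusion therefore holds for every $\ell\in J'$, which proves the claim.

Let $\Sigma$ be the dense stratum of $\nu(\overline O_0)$. By Lemma \ref{l:strata}(2), some $c\in C$ lies over $\Sigma$. Choose $\gamma_0\in\Gamma$ over $(c,c)$, and consider its orbit $G\gamma_0$ for the first action.

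The part of this orbit lying over $\Sigma$ is open, irreducible, and contains $\gamma_0$. It maps to $\widetilde\Sigma\times_\Sigma\widetilde\Sigma$, in which the diagonal is open and closed by Lemma \ref{l:strata}(1). Hence $\pr_1=\pr_2$ on $G\gamma_0$. Since $\pr_1(G\gamma_0)=O_0$, the lemma follows.
\end{proof}

Let $e$ and $\gamma$ be as in Lemma \ref{l:diag}, and fix $i\in\{1,2\}$. Choose a Borel subgroup $B$ for which $e$ is a highest root vector, of weight $\theta$. Let $b\in B$ act on $\Gamma$ by the $i$-th action, followed by dilation by $\theta(b)^{-1}$. This preserves the finite set $(\mu\circ\pr_i)^{-1}(e)$. As $B$ is connected, it fixes $\gamma$.

Evaluation at $\gamma$ is therefore a non-zero highest weight vector of weight $\theta$ in $(\g')^*\simeq\g'$, for the $i$-th action. By the consequence of Theorem \ref{t:BK}, it is a multiple of $\iota_i(e)$.

Thus $\iota_1(e)$ and $\iota_2(e)$ are proportional for all $e$ in the minimal orbit. This orbit is irreducible and spans $\g$, so $\iota_2$ is a scalar multiple of $\iota_1$. Both maps are injective Lie algebra homomorphisms, so $\iota_1=\iota_2$. In other words, $a(v(x))=b(v(y))$ for all $v\in\g$ and all $(a,b)$ in \eqref{e:fibre}.

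By \eqref{e:split}, a section of $T_F|_\ell$ that vanishes at $x$ and $y$ is tangent to $\ell$, so it is killed by $q_\sigma$. Hence $q_\sigma$ itself is one of the functionals in \eqref{e:fibre}. It therefore vanishes on $\g$. So $\g$ is tangent to $J'$ at a general point, and $J'$ is $G$-stable. \qed

\subsection{Proof of Theorem \ref{t:inv}(2)}\label{s:two}
If $n=1$, then $\cL$ is a point and $J$ is empty. Let $n\ge2$ and $G=\SL(V)$. Then $\Theta$ is the variety of nilpotent endomorphisms of rank at most one. Its open orbit is simply connected. By Proposition \ref{p:corr}, $\Gamma$ is the graph of a graded Poisson automorphism of $\Theta$. This is induced by an automorphism of $\mf{sl}(V)$.

A non-zero element of $\Theta$ lies over the point of $\PP(V)$ given by its image. If the automorphism were inner, $R$ would be the graph of a projective transformation. This is impossible, since $\dim R=2n-1>n$. So the automorphism is outer, and
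\[
R=\{(x,y):\beta(x,y)=0\}
\]
for a non-degenerate bilinear form $\beta$ on $V$. In particular the lines of $J'$ cover $F$, so $R$ contains the diagonal. Hence $\beta$ is alternating, and $J'$ is its set of isotropic lines.

It remains to exclude two components $J_1\ne J_2$, with forms $\beta_1$ and $\beta_2$. Choose $t$ such that $\beta=\beta_2-t\beta_1$ is degenerate, and let $0\neq x\in\ker\beta$. Since $\beta\neq0$, its kernel has codimension at least two. So there is $y\notin\ker\beta$ with $\beta_1(x,y)=0$. The line $\ell$ through $x$ and $y$ lies in $J_1\cap J_2$.

Regard $\beta$ and $\beta_1$ as sections of the Pl\"ucker bundle on $\cL$. At $\ell$, the covector $d\beta$ is non-zero and vanishes on all deformations fixing $x$. The covector $d\beta_1$ does not vanish on all of them. So near $\ell$ the intersection $J_1\cap J_2$ is smooth of codimension two, and $d\beta$ is conormal to it.

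At a general nearby point $\ell'$ of $J_1\cap J_2$, the divisor $J$ is singular, so $\dim H_{\ell'}\ge2$. By Lemma \ref{l:J}(1), the quadratic map $\sigma\mapsto q_\sigma$ takes $H_{\ell'}$ into the conormal plane. It has no non-trivial zero, so it is finite, and hence surjective.

By Lemma \ref{l:J}(3), the covector $d\beta$ at $\ell$ is then also of the form $q_\sigma$. This contradicts Corollary \ref{c:aniso} at the point $x$. \qed

\section{The Classification and Its Consequences}\label{s:class}

\subsection{Reconstruction of the Bundle}
Let $X(F,N)$ be a conical symplectic resolution. Write $F=\prod_jF_j$, where $F_j=G_j/P_j$ with $G_j$ simple.

Let $\alpha$ be a marked root of $G_j$. Then $J_\alpha$ is a family of divisors in the variety of lines of $F_j$, parametrized by the product of the other factors. By Lemma \ref{l:factor}, Theorem \ref{t:inv} applies to every member.

The family is constant. If $F_j$ is not a projective space, this holds because there is at most one $G_j$-stable prime divisor. If $F_j=\PP(V)$, it holds because symplectic forms up to scale form an affine variety. In the latter case, if $J_\alpha\ne\emptyset$, we replace $G_j$ by the corresponding symplectic group.

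With $G=\prod_jG_j$, Section \ref{s:lines} now gives the following. If $J_\alpha\neq\emptyset$, then $(\Delta,\alpha)=(C_m,\alpha_k)$ with $k<m$, and $J_\alpha=\cL^0$.

\begin{prop}\label{p:recon}
Suppose that $J_\alpha\ne\emptyset$, where $\alpha$ is a root of $G_j$. Then $F_j$ is as in Example \ref{ex:null}, and $\alpha$ is the node of the largest subspace $U$. There is an orthogonal decomposition $N=N_{F_j}\oplus N'$ in which $N'$ is trivial on all lines of class $\alpha$.
\end{prop}

\begin{proof}
Write $J=J_\alpha$, and let $\cP=\{(x,\ell):x\in\ell\in J\}$. This is a flag variety $G/P'$, with projections $p:\cP\to F$ and $r:\cP\to J$.

The divisor $J$ is smooth. By Lemma \ref{l:J}(2), for every $\ell\in J$ the bundle $N|_\ell$ is the sum of $\cO(1)\oplus\cO(-1)$ and a trivial bundle. The summands $\cO(1)$ form a line subbundle $M\subset p^*N$. For $\sigma\in H_\ell$, the square $\sigma^2$ lies in the one-dimensional space $\Hom(T_\ell,M^{\otimes2}|_\ell)$. The map $\sigma^2\mapsto q_\sigma$ identifies this space with the conormal line of $J$. Hence
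\begin{equation}\label{e:square}
M^{\otimes2}\simeq T_{\cP/J}\otimes r^*\cO_J(-J).
\end{equation}

We compute the weight of the right side in a fibre of the contraction that unmarks $\alpha$. This fibre is the Grassmannian of isotropic $k$-planes in $\C^{2m}$. A line in it is given by subspaces $U^-\subset U^+\subset(U^-)^\perp$, where $U^-$ and $U^+$ have dimensions $k-1$ and $k+1$. The line lies in $J$ when $U^+$ is isotropic.

At the standard flag, the conormal line $\Lambda^2(U^+/U^-)$ has weight $\epsilon_k+\epsilon_{k+1}$, and $T_{\cP/J}$ has weight $\epsilon_{k+1}-\epsilon_k$. As characters of the maximal torus of $G$, these are roots of $\Delta$, because the centre of the Levi subgroup acts trivially on the fibre. Their sum is the long root $2\epsilon_{k+1}$.

Now $\Pic(G/P')$ is the character group of $P'$. So \eqref{e:square} shows that a long root of $G_j$ is divisible by $2$ in the weight lattice. This happens only in type $C$. Thus $G_j=\Sp(V)$, the diagram $\Delta$ contains the long simple root, and $F_j$ and $\alpha$ are as stated.

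Moreover $M\simeq U^+/U$, so $p_*M^{-1}=(U^\perp/U)^*$. The inclusion $M\subset p^*N$ therefore comes from a map $\varphi:N_{F_j}\to N$. This map is injective on every fibre, since each line in $U^\perp/U$ is of the form $U^+/U$.

By the Borel--Weil theorem, $H^0(F,\Lambda^2N_{F_j}^*)$ is spanned by the symplectic form. Indeed, the complementary summand is either zero or irreducible with non-dominant highest weight. So either $\varphi$ is a symplectic embedding up to a scalar, or its image $I$ is isotropic.

In the second case, $N$ has a filtration with quotients $I$, $I^\perp/I$ and $I^*\simeq I$. The section $\vartheta_I$ vanishes on $J$, since $I|_\ell$ contains $\cO(1)$ there. So $\vartheta_N$ vanishes to order at least two along $J$. This contradicts Lemma \ref{l:J}(2).

Hence $N=N_{F_j}\oplus N'$ orthogonally. Since $J$ is reduced and $\vartheta_{N_{F_j}}$ vanishes on it, $\vartheta_{N'}$ has no zero.
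\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:final}
The listed products are conical symplectic resolutions, by Proposition \ref{p:exist} and the corresponding classical fact for $T^*F_0$. Their fixed loci are connected.

For the converse, Corollary \ref{c:flag} and Theorem \ref{t:weight} reduce us to $X=X(F,N)$ with $F$ a flag variety. If $J_\alpha\ne\emptyset$, write $N=N_{F_j}\oplus N'$ as in Proposition \ref{p:recon}.

The subspace $U$ is constant along lines of any class $\beta\ne\alpha$, so $N_{F_j}$ is trivial on them. Therefore $N'$ has jumping divisor $J_\beta$, and the subbundle $M$ attached to $\beta$ lies in the pullback of $N'$. We may thus continue with the other marked roots inside $N'$.

In the end $N$ is the orthogonal sum of null-correlation bundles pulled back from distinct factors $F_j$, and a bundle that is trivial on all lines. This last bundle is trivial by Lemma \ref{l:triv}. Its symplectic form is constant, so it contributes a vector space factor. Since external direct sums give products, $X$ has the stated form. \qed

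\subsection{Proof of Corollary \ref{c:main}}\label{s:cons}
The product of the factors other than $E$ has a proper, generically finite moment map onto a nilpotent orbit closure. Its affinization is normal and finite over that closure. So it is the affinization of a cover of the open orbit, which proves (1).

If $l$ is odd, then $N=0$. If $X$ is a vector bundle with a fibrewise linear action, then the total space of $\cN_{l/2}^*$ is closed in $X$. As in Lemma \ref{l:nef}, $\cN_{l/2}$ is then nef. A null-correlation bundle has $\cO(-1)$ as a quotient on a jumping line, so no such summand occurs. This proves (2). \qed

\begin{remark}
In Theorem \ref{t:main}, connectedness of $X^{\Gm}$ cannot be weakened to smoothness of $\pi^{-1}(0)$. Let $e$ be a minimal nilpotent element of $\mf{sp}_4$, with image $L_0$. The central fibre of the Slodowy variety of $e$ consists of the isotropic flags $L\subset U$ with $L_0\subset U$. This is the blow-up of $\PP^2$ at a point, which is smooth but is not a flag variety. We do not classify the resolutions with smooth central fibre.
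\end{remark}

\begin{thebibliography}{BDMN}

\bibitem[Ba]{Ba} W. Barth, \emph{Some properties of stable rank-2 vector bundles on $\PP_n$}, Math. Ann. \textbf{226} (1977), 125--150.

\bibitem[BDMN]{BDMN} G. Bellamy, C. Dodd, K. McGerty and T. Nevins, \emph{Categorical cell decomposition of quantized symplectic algebraic varieties}, Geom. Topol. \textbf{21} (2017), 2601--2681.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BPW]{BPW} T. Braden, N. Proudfoot and B. Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque \textbf{384} (2016), 1--73.

\bibitem[BF]{BF} M. Brion and B. Fu, \emph{Symplectic resolutions for conical symplectic varieties}, Int. Math. Res. Not. (2015), 4335--4343.

\bibitem[BK]{BK} R. Brylinski and B. Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. \textbf{7} (1994), 269--298.

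\bibitem[CP]{CP} F. Campana and T. Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. \textbf{289} (1991), 169--187.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Fu]{Fu} B. Fu, \emph{Symplectic resolutions for nilpotent orbits}, Invent. Math. \textbf{151} (2003), 167--186.

\bibitem[HM]{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[HRV]{HRV} T. Hausel and F. Rodriguez Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015), 113--156.

\bibitem[JL]{JL} T. Jiang and J. Li, \emph{Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

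\bibitem[K1]{K1} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[K2]{K2} D. Kaledin, \emph{Geometry and topology of symplectic resolutions}, in Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80}, Part 2, Amer. Math. Soc., 2009, 595--628.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003), 65--100.

\bibitem[LL]{LL} D. Li and Y. Li, \emph{Isolated symplectic singularities admitting symplectic resolutions}, arXiv:2611.04630.

\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. (2) \textbf{19} (1979), 41--52.

\bibitem[N1]{N1} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. \textbf{156} (2011), 51--85.

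\bibitem[N2]{N2} Y. Namikawa, \emph{Poisson deformations and birational geometry}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 339--359.

\bibitem[N3]{N3} Y. Namikawa, \emph{A characterization of nilpotent orbit closures among symplectic singularities}, Math. Ann. \textbf{370} (2018), 811--818.

\bibitem[N4]{N4} Y. Namikawa, \emph{Birational geometry for the covering of a nilpotent orbit closure}, Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem[St]{St} S. Sternberg, \emph{Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 5253--5254.

\end{thebibliography}

\end{document}
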